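\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\bz}{\mathbf z}
\newcommand{\br}{\mathbf r}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Completeness of the L\"owner--Heinz Inequality and Sharp Exponents
for Furuta- and Araki-Type Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
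We study implications $0<B\leq A\Rightarrow X(A,B)\leq Y(A,B)$, where $X$ and
$Y$ are built from products and arbitrarily nested fractional powers. For a dense
set of rational exponents, defined by a parity condition, we prove that such an
implication holds in all dimensions if and only if it follows from the
L\"owner--Heinz inequality by congruence, transitivity, and one passage to the
limit. More precisely, if $K^{-1}I\leq B\leq A\leq KI$, then the least $c$ for
which $X\leq K^cY$ always holds is the infimum of the exponents given by these
rules. Every smaller exponent fails in a fixed dimension for all large $K$. The
same is true for any number of variables.

It follows that an inequality of this kind which holds up to arbitrary
dimension-dependent constants holds with constant $1$, that Araki-type trace
inequalities are equivalent to their log-majorization versions, and that the
optimal exponent is computable. For real exponents, the L\"owner--Heinz
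inequality and continuity give the whole interior of the region of validity.
\end{abstract}

\section{Introduction}

Write $\Pn$ for the positive definite complex $n\times n$ matrices, $\lambda_1$ for
the largest eigenvalue, and $\prec_{\log}$ for log-majorization of eigenvalues.
The L\"owner--Heinz inequality is the implication
\[
0<B\leq A\quad\Longrightarrow\quad B^t\leq A^t,\qquad 0\leq t\leq1.
\]
Furuta \cite{Furuta87} discovered that $0<B\leq A$ also implies
\begin{equation}\label{eq:furuta}
(A^rB^pA^r)^{1/q}\leq A^{(p+2r)/q}
\end{equation}
if $p,r\geq0$, $q\geq1$, and $(1+2r)q\geq p+2r$. Versions with further nested
powers \cite{Furuta95} and with negative powers \cite{Tanahashi99} followed; see
the survey \cite{Fujii}. After a change of variables, the log-majorizations of
Araki \cite{Araki} and Ando--Hiai \cite{AndoHiai} are implications of the same
kind. So is the relation
\begin{equation}\label{eq:reverse}
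A^r(A^{1/2}BA^{1/2})^s\prec_{\log}A^{r+s}B^s,\qquad r\geq0,\quad s\geq1,
\end{equation}
conjectured by Liu and Cheng \cite{LiuCheng}. Vuong \cite{Vuong} showed that for
$s>2$ it holds exactly when $r\leq s/(s-2)$.

The standard proofs of these inequalities come down to repeated use of the
L\"owner--Heinz inequality. Sharpness has been proved separately, by examples
designed for each family \cite{Tanahashi96,Tanahashi99,Tanahashi00,Vuong}. In
\cite{Vuong}, moreover, the trace inequality fails, by an unbounded factor in a
fixed dimension, as soon as the proof of \eqref{eq:reverse} stops working. This
raises a general question. Is every true inequality of this kind a consequence of
the L\"owner--Heinz inequality, and does every false one blow up in a fixed
dimension?

We make the question precise. \emph{Words} are the functions of
$(A_1,\dots,A_m)\in\Pn^m$, $n\geq1$, obtained from the variables by products,
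inverses, and rational powers of positive definite words. Expressions defining the
same function are identified. The degree of a word $g$ is given by
$g(\lambda A_1,\dots,\lambda A_m)=\lambda^{\deg g}g(A_1,\dots,A_m)$.

Put $A_0=I$, and fix a set $\cH$ of hypotheses of the form $A_i\leq A_j$,
containing no cycle. The main case is $\cH=\{B\leq A\}$. For $K>1$, a tuple is
\emph{$K$-admissible} if it satisfies $\cH$ and $K^{-1}I\leq A_i\leq KI$ for all
$i$. A \emph{derivation} is a finite sequence of inequalities between positive
words, with $K$ as a formal symbol. It starts from $\cH$, $I\leq I$,
$A_i\leq KI$, and $I\leq KA_i$, and uses three rules:
\begin{align*}
x\leq K^cy,\quad y\leq K^{c'}z\quad&\Longrightarrow\quad x\leq K^{c+c'}z,\\
x\leq K^cy\quad&\Longrightarrow\quad g^*xg\leq K^cg^*yg &&(g\text{ a word}),\\
x\leq K^cy\quad&\Longrightarrow\quad x^t\leq K^{ct}y^t &&(t\in\mathbb Q\cap[0,1]).
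\end{align*}
Define the \emph{derivable exponent}
\[
d(x,y)=\inf\{c\geq0:\ x\leq K^cy\text{ has a derivation}\}.
\]
If $d(x,y)=0$, then letting $c\to0$ proves that $\cH$ implies $x\leq y$.

Let $R$ be the ring of rational numbers with odd denominator. Call an element of
$R$ \emph{odd} if its numerator is odd too. The \emph{regular words} form the
smallest group $G$ that contains the variables and contains $p^t$, for all $t\in R$,
whenever $p\in G$ is positive and has odd degree. For example, every word built
from the variables by the operations $XYX$ and $X^t$, with $t$ odd, is regular.
Odd numbers are dense in $\mathbb R$, and the depth of nesting is unrestricted.

Our main result, Theorem~\ref{thm:main}, is that for all positive regular words
$X,Y$,
\begin{equation}\label{eq:intro}
\min\{c:\ X\leq K^cY\text{ for all }K>1\text{ and all $K$-admissible tuples}\}
=d(X,Y).
\end{equation}
Every $c<d(X,Y)$ fails in one fixed dimension for all large $K$. This answers both
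parts of the question affirmatively for regular words. For a family with real
exponents, the same conclusions follow outside the boundary of its region of
validity, in the sense of Corollary~\ref{cor:phase}. We do not prove
\eqref{eq:intro} without the parity condition.

The inequality ``$\leq$'' in \eqref{eq:intro} is immediate from the
L\"owner--Heinz theorem, and constants of Kantorovich type are known for many
particular words; see, for example, \cite{Furuta98}. The new part is the
construction of counterexamples whenever no derivation exists. The closest general
results known to us are Helton's theorem that positive noncommutative polynomials
are sums of squares \cite{Helton}, and the description by Garbe and Wei
\cite{GarbeWei} of matrix products with nonnegative spectrum. Neither involves
fractional powers.

The proof starts by turning $d$ into a diagonally dominant Gram matrix, an idea
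taken from the tropical study of positive matrices and moment cones
\cite{Yu,BRSVY}. For integer powers, the truncation argument of \cite{Helton}
then produces matrices. Truncation does not respect fractional powers, however.
The main step is to adjoin eigenvectors of a given word while almost preserving
any prescribed finite set of derivable inequalities.

Section~\ref{sec:words} collects the properties of $d$ and $G$.
Section~\ref{sec:step} adjoins the eigenvectors, and Section~\ref{sec:main}
constructs the counterexamples. Section~\ref{sec:return} treats log-majorizations
and real exponents.

\section{Derivable exponents and regular words}\label{sec:words}

The words, and the regular words, form groups closed under taking adjoints. A
self-adjoint word is positive, because $\Pn^m$ is connected. Clearly $d$ satisfies
the triangle inequality and is invariant under congruence. Put
\[
\ell(g)=\tfrac12d(g^*g,I),\qquad\text{so that}\qquad
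d(g^*g,h^*h)=2\ell(gh^{-1}).
\]
A positive word $y$ is the \emph{midpoint} of $y'$ and $y''$ if it is their
geometric mean, that is, if $y''=yy'^{-1}y$. Midpoints will arise as follows. If
$x$ is positive, $g\neq h$, and $y=h^*xg$ is self-adjoint, then
\begin{equation}\label{eq:midpoint}
y\text{ is the midpoint of the distinct words }g^*xg\text{ and }h^*xh.
\end{equation}
Indeed, $y(g^*xg)^{-1}y^*=h^*xh$. If the two words were equal, they would equal
$y$, forcing $g=h$.

The first lemma is a formal version of Pedersen's spectral radius argument
\cite{Pedersen}.

\begin{lemma}\label{lem:length}
The functions $\ell$ and $d$ are finite, and
\[
\ell(gh)\leq\ell(g)+\ell(h),\quad \ell(g^*)=\ell(g),\quad
\ell(g^*g)=2\ell(g),\quad \ell(p^t)=t\ell(p)
\]
for positive $p$ and rational $t\geq0$. If $x$ is the midpoint of $x',x''$ and $y$
is the midpoint of $y',y''$, then
\begin{equation}\label{eq:convex}
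2d(x,y)\leq d(x',y')+d(x'',y'').
\end{equation}
\end{lemma}

\begin{proof}
Subadditivity follows from the first two rules. Congruence by the unitary word
$g(g^*g)^{-1/2}$ gives $\ell(g^*)=\ell(g)$. The third rule and subadditivity give
$\ell(p^t)\leq t\ell(p)$ for $t>0$. Since $\ell(A_i^{\pm1})\leq1$, finiteness
follows by induction. Replacing $(p,t)$ by $(p^t,1/t)$ gives
$\ell(p^t)=t\ell(p)$, and hence $\ell(g^*g)=2\ell((g^*g)^{1/2})=2\ell(g)$.

For positive $p$ we have
$j\ell(p)=\ell(p^j)\leq j\ell(b^{-1}pb)+\ell(b)+\ell(b^{-1})$ for all $j\geq1$.
Thus $\ell(p)\leq\ell(b^{-1}pb)$. For positive $a,b$ it follows that
\[
2\ell(h)=\ell(h^*h)\leq\ell(b^{-1}h^*hb)\leq\ell(a^{-1}hb^{-1})+\ell(ahb).
\]
This is \eqref{eq:convex}, with $h=x^{1/2}y^{-1/2}$, $x'=x^{1/2}a^2x^{1/2}$, and
$y'=y^{1/2}b^{-2}y^{1/2}$.
\end{proof}

In particular, $(s,t)\mapsto\ell(p^sgp^t)$ extends to a convex function on
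$\mathbb R^2$, with a Lipschitz constant depending only on $p$.

The parity condition enters through the next lemma. We use two known facts. First,
the elements $1+z_i$ freely generate a free pro-$2$ group $\Phi$ in the power
series ring $\mathbb Z_2\langle\!\langle z_1,\dots,z_m\rangle\!\rangle$
\cite[I.1.5]{Serre}. Second, in a free pro-$2$ product of finitely many pro-$2$
groups $\Phi_i$, every finite subgroup is conjugate into a factor, and
$\Phi_i\cap g\Phi_ig^{-1}$ is trivial for $g\notin\Phi_i$ \cite{HR,RZ}.

\begin{lemma}\label{lem:group}
Let $p\in G$ be positive of odd degree, and put $L=\{p^t:t\in R\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $g\in G\setminus L$, $s,t\in R$, and $p^sgp^t=g$, then $s=t=0$.
\item For positive $x\in G$, the set $\{g\in G:g^*xg\in L\}$ is empty or a single
coset $gL$.
\item Consider finitely many triples of positive words in $G$, in each of which
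$y\notin L$ is the midpoint of $y'\neq y''$. There is a real function $\psi$ on
positive words, invariant under $x\mapsto p^txp^t$ and minimal at every point of
$L$, such that $\psi(y)<\max\{\psi(y'),\psi(y'')\}$ for each triple.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand words in Taylor series at $A_i=I+z_i$. Words are real analytic, and no
nonzero noncommutative polynomial vanishes on Hermitian matrices of all sizes. The
expansion is therefore well defined and injective. It embeds $G$ in $\Phi$,
because for $t\in R$ the binomial series of a $t$th power is a $2$-adic limit of
integer powers. The degree extends to a continuous homomorphism
$\Phi\to\mathbb Z_2$.

(a) Comparing degrees gives $t=-s$. As $\deg p$ is odd, $p$ belongs to a basis of
$\Phi$, so $p^{\mathbb Z_2}$ is a free factor. If $s\neq0$, then $g$ centralizes a
nontrivial element of this factor. Hence $g=p^r$ with $r=\deg g/\deg p\in R$, a
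contradiction.

(b) The map $\theta(g)=(g^*)^{-1}$ extends to the automorphism of $\Phi$ that
inverts the generators. The group $\Phi\rtimes\langle\theta\rangle$ is the free
pro-$2$ product of the groups of order $2$ generated by
$\theta,\theta A_1,\dots,\theta A_m$. In it, every involution therefore has a
centralizer of order $2$. The product $\theta x$ is an involution, and
$g^{-1}(\theta x)g=\theta\cdot g^*xg$. Hence $g\mapsto g^*xg$ is injective on $G$.
Now suppose that $g^*xg=p^a$ and $h^*xh=p^b$. Then
$r=(b-a)/2=(\deg h-\deg g)/\deg p$ lies in $R$, and injectivity gives $h=gp^r$.

(c) The word $y'^{-1}y''$ does not commute with $p$. Otherwise (a) gives
$y''=y'p^r$ with $r\neq0$. Taking adjoints and using (a) again gives
$y',y''\in L$, and then $y\in L$. By taking direct sums, choose one matrix tuple
at which $y'^{-1}y''$ and $p$ fail to commute for every triple. At this tuple put
\[
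\psi(x)=\Tr x^{-1}pxp=\|x^{-1/2}px^{1/2}\|_2^2\geq\Tr p^2.
\]
Invariance and equality on $L$ are clear. Write $y',y,y''$ as $b^*e^{tD}b$ for
$t=-1,0,1$, with $D$ real diagonal. Then
$\psi(b^*e^{tD}b)=\sum_{i,j}|(bpb^{-1})_{ij}|^2e^{t(D_{ii}-D_{jj})}$. This is
strictly convex in $t$, since $bpb^{-1}$ does not commute with $D$.
\end{proof}

We now introduce the objects that will be converted into matrices. A \emph{model}
$(U,V)$ depends on a large real parameter $k$, which we suppress. It consists of a
complex $G$-module $U$ and a subspace $V$ of dimension bounded in $k$. The module
carries a possibly indefinite Hermitian form with
$\ip{g\xi}{\zeta}=\ip{\xi}{g^*\zeta}$. Write
\[
|\xi|_x^2=\ip{x\xi}{\xi},\qquad|\xi|=|\xi|_I,\qquad FV=\sum_{g\in F}gV.
\]
Here and below, finite sets $F\subset G$ are assumed to contain $I$. The model is
\emph{$(F,\eps)$-good} if, for all large $k$,
\begin{equation}\label{eq:good}
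0<|\xi|_x^2\leq e^{k(d(x,y)+\eps)}|\xi|_y^2
\qquad(x,y\in F\text{ positive},\ 0\neq\xi\in FV).
\end{equation}
In that case $|g\xi|\leq e^{k(\ell(g)+\eps)}|\xi|$ on $FV$ whenever $g^*g\in F$.
Note also that if $(U,V)$ is $(FS,\eps)$-good, then $(U,SV)$ is $(F,\eps)$-good.

\begin{lemma}\label{lem:initial}
For every positive $Y\in G$ and all $F$ and $\eps>0$, there is an $(F,\eps)$-good
model $(U,\mathbb Cv)$ with $|v|_x^2=e^{kd(x,Y)+O(\sqrt k)}$ for each positive
$x\in G$.
\end{lemma}

\begin{proof}
Choose a matrix tuple that separates the words in $F^*FF$, and let $\chi(y)$ be
the trace of $y$ at this tuple. Set $\varphi(y)=\exp(kd(y,Y)+\sqrt k\,\chi(y))$ for
positive $y$, and $\varphi=0$ on all other words. Take $U=\mathbb C[G]$,
$\ip gh=\varphi(h^*g)$, and $v=I$.

Let $x\in F$ be positive and let $g\neq h$ in $F$. By \eqref{eq:midpoint},
\eqref{eq:convex}, and the strict arithmetic--geometric mean inequality for $\chi$,
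\[
\varphi(h^*xg)^2=o\bigl(\varphi(g^*xg)\varphi(h^*xh)\bigr).
\]
Hence, uniformly in the coefficients,
\[
\Bigl|\sum_{g\in F}c_gg\Bigr|_x^2
=e^{O(\sqrt k)}\sum_{g\in F}|c_g|^2e^{kd(g^*xg,Y)}.
\]
Now \eqref{eq:good} follows from $d(g^*xg,Y)\leq d(x,y)+d(g^*yg,Y)$.
\end{proof}

\section{Adjoining eigenvectors to a model}\label{sec:step}

In a model, $p^t$ need not be related to $p$ by functional calculus. The following
proposition corrects this for one word $p$.

\begin{proposition}\label{prop:step}
Let $p\in G$ be positive of odd degree, and let $F$ and $\eps,C>0$ be given. There
are $F'$ and $\eps'>0$ with the following property. For every $(F',\eps')$-good
model $(U,V)$, there are an $(F,\eps)$-good model $(\widetilde U,H)$ and an
isometry $\iota:FV\to H$ such that, for large $k$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ has an orthonormal basis of vectors $u$ with $p^tu=\lambda_u^tu$ for all
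$t\in R$, where $\lambda_u>0$;
\item $|g\iota\xi-\iota g\xi|\leq e^{-Ck}|\xi|$ for $g\in F$ and $\xi\in V$.
\end{enumerate}
\end{proposition}

The space $H$ will be a weighted sum of spectral dilations of a chain of subspaces
of $U$, and $\widetilde U$ will be the module induced from $H$. We first extend
the old form to $\widetilde U$ with the right bounds. We then add a term that
restores positivity.

\subsection{Choice of parameters}

Let $L$ be as in Lemma~\ref{lem:group}. Choose representatives $\Gamma\subset F$
of the cosets in $FL/L$, with $I\in\Gamma$. Choose a set $\cG=\cG^*$ of
representatives of the double cosets $LgL\neq L$ that meet $F^*FF$ or its adjoint.
This is possible because $g^*=p^agp^b$ forces $b=-a$, and then $p^ag$ is
self-adjoint. By Lemma~\ref{lem:group}(a), each element of $F^*FF$ is uniquely
$p^t$ or $p^sgp^t$ with $g\in\cG$. In the latter case it is self-adjoint only if
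$g=g^*$ and $s=t$. Each element of $F$ is $gp^t$ with $g\in\Gamma$. We call the
finitely many numbers $s,t$ occurring here the \emph{fixed exponents}.

Let $0<\eta<1$; it will be chosen small at the end. Constants in $O(\eta)$ depend
only on $p$ and $F$. We write $a\lesssim b$ if $a\leq e^{O(\eta)k}b$ for all large
$k$, uniformly in the vectors involved. We write $a\approx b$ if also
$b\lesssim a$. Factors bounded in $k$ are absorbed by this notation, whatever else
they depend on.

For positive $y$ and $a\in\cI:=[-\ell(p^{-1})-\eta,\ \ell(p)+\eta]$, define
\[
E_y(a)=\inf_{s\in\mathbb Q}\bigl\{\ell(y^{1/2}p^{-s})+sa+2\eta|s|\bigr\}.
\]
Roughly, $e^{kE_y(a)}$ is the largest value that \eqref{eq:good} allows for
$|u|_y$ when $u$ is a unit eigenvector of $p$ with eigenvalue $e^{ka}$. The
expression in braces is at least $\eta|s|-\ell(y^{-1/2})$. Thus $E_y$ is bounded
independently of $\eta$, and $E_I=0$. Lemma~\ref{lem:length} gives
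\begin{equation}\label{eq:E}
2E_x\leq d(x,y)+2E_y,\qquad
|E_{p^typ^t}(a)-E_y(a)-ta|\leq2\eta|t|,\qquad
2E_y\leq E_{y'}+E_{y''},
\end{equation}
where in the last inequality $y$ is the midpoint of $y',y''$.

Let $\mathcal Y$ be the finite set of words $p^{-t}g^*xgp^{-t}$, where
$g\in\Gamma$, $x\in F$ is positive, and $t$ is zero or a fixed exponent. Choose
$\delta\leq\eta$, the reciprocal of an odd positive integer, so that the fixed
exponents lie in $\delta\mathbb Z$. For an integer $\sigma$ put
$\Sigma=\delta\mathbb Z\cap[-\sigma,\sigma]$. Take $\sigma$ so large that the fixed
exponents have modulus at most $\sigma/2$, and that for all $y\in\mathcal Y$ and
$a\in\cI$ some $s\in\Sigma$ with $|s|\leq\sigma/2$ attains $E_y(a)$ up to
$O(\eta)$. We call such an $s$ \emph{optimal} for $(y,a)$. It satisfies
\begin{equation}\label{eq:optimal}
\ell(y^{1/2}p^{-s})+sa\leq E_y(a)+O(\eta),\qquad
E_y(a')\leq E_y(a)+s(a'-a)+O(\eta)
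\end{equation}
for all $a'\in\cI$. Divide $\cI$ into consecutive intervals
$\cI_1,\dots,\cI_{j_0}$ of length at most $\eta/\sigma$, with centers $a_j$.

Finally, let $S=S^*=S^{-1}$ be a finite subset of $G$ containing $F^*FF$,
$F^{-1}F$, and all $p^sgp^t$ with $g\in\cG\cup\{I\}$ and $s,t\in\Sigma+\Sigma$. For
a large integer $N$, to be chosen after $\eta$, put
\[
F'=S^{N+6},\qquad\eps'=\delta\eta/2.
\]
Fix an $(F',\eps')$-good model $(U,V)$. Put $M_n=S^nV$ for $n\geq1$ and $M_n=0$
for $n\leq0$, so that $SM_n\subset M_{n+1}$. Every use of \eqref{eq:good} for $U$
below involves words in $S^6$ and vectors in $M_{N+1}$.

\subsection{Spectral dilations}

Put $q=p^\delta$. The dilation in the next lemma places nearly maximal spectral
mass near each $e^{ka_j}$, as in the classical moment problem \cite{Akhiezer}.

\begin{lemma}\label{lem:dilation}
For $1\leq n\leq N$ there are a Hilbert space $H_n$ of bounded dimension, an
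isometry $\iota_n:M_n\to H_n$, and an operator $\hat p>0$ on $H_n$ with the
following properties. The spectrum of $k^{-1}\log\hat p$ lies in $\cI$, and
\begin{equation}\label{eq:intertwine}
\hat p^{\,\delta}\iota_n\xi=\iota_nq\xi\qquad\text{whenever }\xi,q\xi\in M_n.
\end{equation}
For each $j$ there are linear maps $\Lambda_{j,r}:H_n\to M_n+qM_n$, $r\in\Sigma$,
such that
\begin{equation}\label{eq:decomp}
\xi=\sum_{r\in\Sigma}e^{-kra_j}p^r\Lambda_{j,r}\iota_n\xi\quad(\xi\in M_n),
\qquad|\Lambda_{j,r}z|\lesssim\|W_jz\|,
\end{equation}
where $W_j=\exp(-\sigma|\log\hat p-ka_j|)$.
\end{lemma}

\begin{proof}
Write $M=M_n$, $M^+=M+qM$, and $\nu=\sigma/\delta$. Fix an integer
$b>2\nu+\dim M$. Let $\lambda$ run over the numbers $e^{k\delta a_j}(1+i/b)$, with
$1\leq j\leq j_0$ and $1\leq i\leq b$. Let $\Pi_\lambda$ be the orthogonal
projection of $M^+$ onto $((q-\lambda)M)^\perp$. Then
$\Pi_\lambda q\xi=\lambda\Pi_\lambda\xi$ for $\xi\in M$.

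Since $\delta\leq\eta$, we have $\lambda\approx1$ and $|\xi|_q\approx|\xi|$. Hence
there is $\omega\approx1$ such that, on $M^+$,
\[
\omega\sum_\lambda|\Pi_\lambda\xi|^2\leq\tfrac12|\xi|^2,\qquad
\omega\sum_\lambda\lambda|\Pi_\lambda\xi|^2\leq\tfrac12|\xi|_q^2.
\]
Define the inner product
$(\xi,\zeta)_0=\ip\xi\zeta-\omega\sum_\lambda\ip{\Pi_\lambda\xi}{\Pi_\lambda\zeta}$
on $M^+$. Let $P$ be the corresponding orthogonal projection onto $M$, and put
$q_0=Pq|_M$. This operator is self-adjoint for $(\cdot,\cdot)_0$, and
$\frac12|\xi|_q^2\leq(q_0\xi,\xi)_0\leq|\xi|_q^2$. Set
\[
H_n=(M,(\cdot,\cdot)_0)\oplus\bigoplus_\lambda\Pi_\lambda M^+,\qquad
\iota_n\xi=\bigl(\xi,(\sqrt\omega\,\Pi_\lambda\xi)_\lambda\bigr),\qquad
\hat p^{\,\delta}=q_0\oplus\bigoplus_\lambda\lambda.
\]
Then $\iota_n$ is an isometry satisfying \eqref{eq:intertwine}. The spectral bound
follows from \eqref{eq:good} and $\eps'<\delta\eta$.

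Fix $j$, and put $Q=e^{-k\delta a_j}q$ and $Q_0=e^{-k\delta a_j}q_0$. Among the
numbers $1+i/b$ we can choose distinct $\mu_1,\dots,\mu_{2\nu}$ at distance at
least $1/(2b)$ from the spectrum of $Q_0$. Write
\[
D(x)=\prod_i(x-\mu_i),\qquad D_i(x)=\frac{D(x)}{x-\mu_i},\qquad
\frac{x^\nu}{D(x)}=\sum_i\frac{c_i}{x-\mu_i}.
\]
For $\xi\in M$, let $\xi_i=\Pi_\lambda\xi$ with $\lambda=e^{k\delta a_j}\mu_i$.
Then $|\xi_i|\lesssim\|W_j\iota_n\xi\|$, and $\xi=\xi_i+(Q-\mu_i)\zeta_i$ for some
$\zeta_i\in M$. Applying $P$ gives $\zeta_i=(Q_0-\mu_i)^{-1}(\xi-P\xi_i)$.
Applying instead $c_iQ^{-\nu}D_i(Q)$ and summing over $i$ gives
\begin{equation}\label{eq:lagrange}
\xi=\sum_ic_iQ^{-\nu}D_i(Q)\xi_i+Q^{-\nu}D(Q)\zeta,
\end{equation}
where
\[
\zeta=\sum_ic_i\zeta_i=Q_0^\nu D(Q_0)^{-1}\xi-\sum_ic_i(Q_0-\mu_i)^{-1}P\xi_i.
\]
On the spectrum of $Q_0$, the function $|x^\nu/D(x)|$ is at most a constant times
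$\min(x^\nu,x^{-\nu})$. Thus $|\zeta|\lesssim\|W_j\iota_n\xi\|$. Collecting powers
of $Q$ in \eqref{eq:lagrange} defines $\Lambda_{j,r}$ on $\iota_nM$. Extend it by
the projection onto $\iota_nM$ that is orthogonal for the norm $\|W_j\cdot\|$.
\end{proof}

Put $H=H_1\oplus\dots\oplus H_N$, with the direct sum norm $\|\cdot\|$, and let
$\hat p$ act on each summand. Let $P_j$ be the spectral projection of
$k^{-1}\log\hat p$ for $\cI_j$. Put $Z_n=0$ for $n\leq0$, and
\[
Z_n=\{z\in H:\ \text{for some }\xi\in M_n,\ z_i=\iota_i\xi\text{ for all }i\geq n\},
\qquad1\leq n\leq N.
\]
For $z\in Z_n$ we denote this $\xi$ by $\pi z$; it does not depend on $n$. By
\eqref{eq:intertwine}, for $s\in\Sigma$,
\begin{equation}\label{eq:flag}
\hat p^s\iota_n=\iota_np^s\text{ on }M_{n-1},\qquad
\hat p^sZ_{n-1}\subset Z_n.
\end{equation}
In particular the spaces $Z_n$ increase. Write $\|z\|_s=\|\hat p^sz\|$, and let
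$\|z\|_{n,s}$ be the distance from $z$ to $Z_n$ in this norm. Note that
$\|P_jz\|_s\approx e^{ksa_j}\|P_jz\|$ for $s\in\Sigma$.

The projections $P_j$ do not respect the spaces $Z_n$. The next lemma gives
substitutes that do, at the cost of one level.

\begin{lemma}\label{lem:split}
For $n\leq N$ there are linear maps $T_j^n:H\to H$ such that
$T_j^nZ_{n-1}\subset Z_n$, $z-\sum_jT_j^nz\in Z_n$ for all $z$, and
\[
\|T_j^nz\|_{n,s}\lesssim e^{k(s-t)a_j}\|z\|_t,\qquad s,t\in\Sigma.
\]
\end{lemma}

\begin{proof}
For $n\leq1$ take $T_j^n=P_j$. Let $n\geq2$, and let $z^+$ be $z$ with its
components of index less than $n$ replaced by zero. Using the maps
$\Lambda_{j,r}$ of $H_{n-1}$, define
\[
v_{j,r}=(\iota_i\Lambda_{j,r}z_{n-1})_{i\geq n},\qquad
y_{j,r}=(e^{-ka_j}\hat p)^rv_{j,r},
\]
with the other components zero. By \eqref{eq:intertwine}, $y_{j,r}\in Z_n$. By
\eqref{eq:decomp}, $\sum_ry_{j,r}=z^+$ if $z\in Z_{n-1}$, and
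$\|v_{j,r}\|\lesssim e^{-kta_j}\|z\|_t$ for all $z\in H$ and $t\in\Sigma$.

With $P_{\leq j}=P_1+\dots+P_j$, set
\[
C_0z=0,\qquad C_jz=P_{\leq j}\Bigl(z^+-\sum_ry_{j,r}\Bigr)\quad(0<j<j_0),\qquad
C_{j_0}z=z^+,
\]
and $T_j^n=C_j-C_{j-1}$. The two algebraic assertions follow at once.

Modulo $Z_n$ we have $P_{\leq j}y_{j,r}\equiv-(I-P_{\leq j})y_{j,r}$. Use the left
side if $r+s\geq0$ and the right side otherwise. This gives
\[
\|P_{\leq j}y_{j,r}\|_{n,s}\lesssim e^{ksa_j}\|v_{j,r}\|
\lesssim e^{k(s-t)a_j}\|z\|_t.
\]
The same bound holds for $P_jz^+$. It also holds for the terms with index $j-1$,
since $\sigma|a_j-a_{j-1}|\leq\eta$.
\end{proof}

\subsection{Extending the form}

For one pair of norms, the next lemma is an elementary row-and-column completion
of the kind studied by Parrott \cite{Parrott}. We need a single completion that is
bounded for all pairs.

\begin{lemma}\label{lem:extension}
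For $g\in\cG$ and $1\leq n\leq N$ there is a sesquilinear form $\Theta_n^g$ on $H$
such that, for $r\in Z_{n-3}$, $z,z'\in H$, and $s,t\in\Sigma$,
\begin{gather}
\Theta_n^g(r,z)=\ip{\iota_ng\pi r}{z_n},\qquad
\Theta_n^g(z,r)=\ip{z_n}{\iota_ng^*\pi r},\label{eq:rows}\\
|\Theta_n^g(z,z')|\lesssim e^{k\ell(p^{-t}gp^{-s})}\|z\|_s\|z'\|_t.\label{eq:bound}
\end{gather}
We may arrange that $\Theta_n^{g^*}(z,z')=\overline{\Theta_n^g(z',z)}$.
\end{lemma}

\begin{proof}
For $u=(s,t)$ put $f(u)=\ell(p^{-t}gp^{-s})$. Given $u\in\Sigma^2$, let
$\iota_n\xi$ and $\iota_n\xi'$ be the orthogonal projections of $z_n$ and $z_n'$
onto $\iota_nM_{n-2}$, for the norms $\|\cdot\|_s$ and $\|\cdot\|_t$ respectively.
Set
\[
B_u(z,z')=\ip{\iota_ng\xi}{z_n'}+\ip{z_n}{\iota_ng^*\xi'}-\ip{g\xi}{\xi'}.
\]
This form satisfies \eqref{eq:rows} for all $r\in Z_{n-2}$. By \eqref{eq:flag} and
\eqref{eq:good},
\[
\|\iota_ng\xi\|_{-t}=|p^{-t}g\xi|\lesssim e^{kf(u)}|p^s\xi|\leq e^{kf(u)}\|z\|_s,
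\]
and similarly for $g^*\xi'$. Hence $B_u$ satisfies \eqref{eq:bound} for the one
pair $u$. Each difference $B_u-B_v$ vanishes when either argument lies in
$Z_{n-2}$.

Let $u_{ij}$ minimize $f_{ij}(s,t)=f(s,t)+sa_i+ta_j$ on $\Sigma^2$. With
$T_j=T_j^{n-2}$, put
\[
\Theta_n^g(z,z')=B_u(z,z')+\sum_{i,j}(B_{u_{ij}}-B_u)(T_iz,T_jz').
\]
By Lemma~\ref{lem:split}, this does not depend on $u$ and satisfies
\eqref{eq:rows}.

To prove \eqref{eq:bound} at $u=(s,t)$, join $u$ to $u_{ij}$ by a path of
neighboring grid points within distance $2\delta$ of the segment between them. By
convexity, $f_{ij}(v)\leq f_{ij}(u)+O(\eta)$ along the path. For neighbors
$v=(s',t')$ and $v'$, the corresponding norms are equivalent in the sense of
$\approx$. Therefore
\begin{align*}
|(B_v-B_{v'})(T_iz,T_jz')|
&\lesssim e^{kf(v)}\|T_iz\|_{n-2,s'}\|T_jz'\|_{n-2,t'}\\
&\lesssim e^{k(f(u)+f_{ij}(v)-f_{ij}(u))}\|z\|_s\|z'\|_t
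\lesssim e^{kf(u)}\|z\|_s\|z'\|_t.
\end{align*}
Summing along the paths proves \eqref{eq:bound}. Finally, take the Hermitian part
if $g=g^*$. Otherwise construct the form for one of $g,g^*$ and use its adjoint
for the other.
\end{proof}

For $g\in\cG$ and $s,t\in R$, define
\[
\Theta_n^{p^sgp^t}(z,z')=\Theta_n^g(\hat p^tz,\hat p^sz'),\qquad
\Theta_n^{p^t}(z,z')=\ip{\hat p^tz_n}{z_n'},
\]
and put $\Theta_n=0$ on the remaining double cosets. This is unambiguous by
Lemma~\ref{lem:group}(a). By \eqref{eq:flag}, the identities \eqref{eq:rows} now
hold for all $g\in F^*FF$ and $r\in Z_{n-4}$. The bound \eqref{eq:bound} holds for
$g\in F^*FF\setminus L$ when $|s|,|t|\leq\sigma/2$.

We next prepare the term that restores positivity. For $0\leq n\leq N$ let $w_n$
be proportional to $e^{\eta kn}$, with $w_1+\dots+w_N=1$. These weights make the
loss of a few levels harmless. Namely, if $b_n\geq0$ is nonincreasing in $n$ and
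constant for $n\leq0$, then
\begin{equation}\label{eq:levels}
\sum_{n=1}^Nw_nb_{n-r}^2\approx\sum_{n=0}^Nw_nb_{n-r}^2\approx\sum_{n=0}^Nw_nb_n^2,
\qquad1\leq r\leq6.
\end{equation}
For positive $y$, let $\cN_y(z)^2=\sum_je^{2kE_y(a_j)}\|P_jz\|^2$. Let
$\cN_{y,n}(z)$ be the distance from $z$ to $Z_n$ in this norm, and put
\[
[z]_y^2=\sum_{n=0}^Nw_n\,\cN_{y,n}(z)^2.
\]
By \eqref{eq:E}, \eqref{eq:flag}, and \eqref{eq:levels}, every fixed exponent $t$
satisfies
\begin{equation}\label{eq:shift}
[\hat p^tz]_y\approx[z]_{p^typ^t}.
\end{equation}

\begin{lemma}\label{lem:omega}
There are positive semidefinite forms $\Omega_y$ on $H$, for positive $y\in G$,
such that $\Omega_y(z,z)\approx[z]_y^2$ for $y\in\mathcal Y$, and
\[
|\Omega_y(z,z')|^2\leq\Omega_{y'}(z,z)\,\Omega_{y''}(z',z')
\]
whenever $y$ is the midpoint of $y',y''$.
\end{lemma}

\begin{proof}
The seminorms $\|\cdot\|_{n,s}$ are Hilbertian, so we may define
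\[
\Omega_y(z,z)=\sum_je^{2kE_y(a_j)}\sum_{n=0}^N\sum_{s\in\Sigma}
w_ne^{-2ksa_j}\|T_j^nz\|_{n,s}^2.
\]
The midpoint inequality follows from \eqref{eq:E} and Cauchy--Schwarz.

Let $s_j$ be optimal for $(y,a_j)$. By \eqref{eq:optimal},
$\cN_y\lesssim e^{k(E_y(a_j)-s_ja_j)}\|\cdot\|_{s_j}$. Together with
$\cN_{y,n}(z)\leq\sum_j\cN_{y,n}(T_j^nz)$, this gives
$[z]_y^2\lesssim\Omega_y(z,z)$. Conversely, Lemma~\ref{lem:split} with $t=s_i$ and
\eqref{eq:optimal} give
\[
e^{k(E_y(a_j)-sa_j)}\|T_j^nP_iz\|_{n,s}
\lesssim e^{k(E_y(a_j)+s_i(a_i-a_j))}\|P_iz\|\lesssim e^{kE_y(a_i)}\|P_iz\|.
\]
Sum over $i$ and minimize over $z+Z_{n-1}$. We obtain
$e^{k(E_y(a_j)-sa_j)}\|T_j^nz\|_{n,s}\lesssim\cN_{y,n-1}(z)$, and
\eqref{eq:levels} finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}

For self-adjoint $y\in\cG$ put
$\Delta^{p^syp^t}(z,z')=\kappa_y\Omega_y(\hat p^tz,\hat p^sz')$, with constants
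$\kappa_y>0$ chosen in Step 3. Put $\Delta=0$ on all other double cosets,
including $L$. Let $p^t$ act on $H$ as $\hat p^t$, and define
\[
\widetilde U=\mathbb C[G]\otimes_{\mathbb C[L]}H,\qquad
\ip{g\otimes z}{h\otimes z'}=\sum_{n=1}^Nw_n\Theta_n^{h^*g}(z,z')+\Delta^{h^*g}(z,z').
\]
This is a well-defined invariant Hermitian form. On $H=I\otimes H$ it equals
$\sum_nw_n\ip{z_n}{z_n'}$. Hence (i) holds, and $\iota\xi=(\iota_n\xi)_n$ is an
isometry on $M_1\supset FV$.

Identify an element of $FH$ with a family $\bz=(z_g)_{g\in\Gamma}$ in $H$. Fix a
positive $x\in F$, and put $y_g=g^*xg$. Define
\begin{gather*}
\cN(\bz)^2=\sum_g\cN_{y_g}(z_g)^2,\qquad
\zeta(\br)=\sum_gg\pi r_g\quad(\br\in Z_N^\Gamma),\\
\rho_n^2=\inf_{\br\in Z_n^\Gamma}\bigl\{|\zeta(\br)|_x^2+\cN(\bz-\br)^2\bigr\},
\qquad\rho^2=\sum_{n=0}^Nw_n\rho_n^2.
\end{gather*}
We shall prove that
\begin{equation}\label{eq:equivalence}
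|\bz|_x^2\approx\rho^2.
\end{equation}

\medskip\noindent\emph{Step 1: bounds for the extended form.}
Put $\cQ_n(\bz)=\sum_{g,h}\Theta_n^{h^*xg}(z_g,z_h)$ and
$\cQ=\sum_{n\geq1}w_n\cQ_n(\bz)$. We have
\begin{equation}\label{eq:entry}
|\Theta_n^{h^*xg}(z,z')|\lesssim\cN_{y_g}(z)\,\cN_{y_h}(z').
\end{equation}
If $h^*xg\notin L$, apply \eqref{eq:bound} to $P_iz$ and $P_jz'$, with $s$ optimal
for $(y_g,a_i)$ and $t$ optimal for $(y_h,a_j)$, and use
\[
\ell(p^{-t}h^*xgp^{-s})\leq\ell(y_g^{1/2}p^{-s})+\ell(y_h^{1/2}p^{-t}).
\]
If $h^*xg=p^r$, this word is the midpoint of $y_g,y_h$. Then \eqref{eq:E} gives
$ra\leq E_{y_g}(a)+E_{y_h}(a)+O(\eta)$, which again proves \eqref{eq:entry}. In
particular,
\begin{equation}\label{eq:old}
|\pi r|_{y_g}^2=\Theta_N^{y_g}(r,r)\lesssim\cN_{y_g}(r)^2,\qquad r\in Z_{N-4}.
\end{equation}

Write $\bz=\br+\bz'$ with $\br\in Z_{n-4}^\Gamma$, and put $\zeta=\zeta(\br)$. By
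\eqref{eq:rows},
\begin{equation}\label{eq:expand}
\cQ_n(\bz)=|\zeta|_x^2
+2\operatorname{Re}\sum_h\ip{\iota_nh^*x\zeta}{(z_h')_n}+\cQ_n(\bz').
\end{equation}
By \eqref{eq:good},
$|p^{-s}h^*x\zeta|\lesssim e^{k\ell(y_h^{1/2}p^{-s})}|\zeta|_x$. Choosing an
optimal $s$ for each $P_jz_h'$ shows that the middle term has modulus
$\lesssim|\zeta|_x\,\cN(\bz')$. Hence $|\cQ_n(\bz)|\lesssim\rho_{n-4}^2$, and
$|\cQ|\lesssim\rho^2$.

\medskip\noindent\emph{Step 2: a lower bound.}
Let $\Gamma'=\{g\in\Gamma:y_g\notin L\}$ and
$\beta^2=\sum_{g\in\Gamma'}[z_g]_{y_g}^2$. We claim that
\begin{equation}\label{eq:lower}
\cQ\geq e^{-O(\eta)k}\rho^2-e^{O(\eta)k}\beta^2.
\end{equation}
For $g\in\Gamma'$ and $1\leq n\leq N$, let $r_g^n\in Z_{n-6}$ be closest to $z_g$
in the norm $\cN_{y_g}$. Put
$\beta_n^2=\sum_{g\in\Gamma'}\cN_{y_g}(z_g-r_g^n)^2$. By \eqref{eq:levels},
$\sum_nw_n\beta_n^2\lesssim\beta^2$.

If $\Gamma'=\Gamma$, then \eqref{eq:expand} gives
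$\cQ_n(\bz)\geq\frac12\rho_{n-4}^2-e^{O(\eta)k}\beta_n^2$, and \eqref{eq:lower}
follows.

Otherwise, Lemma~\ref{lem:group}(b) shows that $\Gamma\setminus\Gamma'$ consists
of a single element $g_0$. Write $y_{g_0}=p^b$, so that
$\cN_{y_{g_0}}\approx\|\cdot\|_{b/2}$. Set
\[
\xi^n=\sum_{g\in\Gamma'}g_0^{-1}g\pi r_g^n\in M_{n-5},\qquad
\alpha_n=\|(z_{g_0})_n+\iota_n\xi^n\|_{b/2},\qquad
\alpha^2=\sum_{n=1}^Nw_n\alpha_n^2.
\]
Let $r_{g_0}^n\in Z_{n-4}$ have components $-\iota_i\xi^n$ for $i\geq n-4$, and
agree with $z_{g_0}$ in the other components. Then $\zeta(\br^n)=0$. Put
$\bz'=\bz-\br^n$.

For $\max(1,n-4)\leq i\leq N$ we have $\xi^n-\xi^i\in M_{i-1}$. Thus
\eqref{eq:flag} and \eqref{eq:old} give
\[
\|\iota_i(\xi^n-\xi^i)\|_{b/2}=|g_0(\xi^n-\xi^i)|_x
\leq\sum_{g\in\Gamma'}|\pi(r_g^n-r_g^i)|_{y_g}\lesssim\beta_n+\beta_i.
\]
Consequently
\[
\rho_{n-4}\leq\cN(\bz')\lesssim\gamma_n:=\sum_{i=\max(1,n-4)}^N(\alpha_i+\beta_i).
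\]
Since $w_n\lesssim w_i$ for $i\geq n-4$, we obtain
$\rho^2\lesssim\sum_nw_n\gamma_n^2\lesssim\alpha^2+\beta^2$.

By \eqref{eq:expand}, $\cQ_n(\bz)=\cQ_n(\bz')$. The $(g_0,g_0)$ term of
$\cQ_n(\bz')$ is exactly $\alpha_n^2$. By \eqref{eq:entry}, all other terms have
modulus $\lesssim\gamma_n\beta_n$. Hence
\[
\cQ\geq\alpha^2-e^{O(\eta)k}(\alpha+\beta)\beta
\geq\tfrac12\alpha^2-e^{O(\eta)k}\beta^2,
\]
which proves \eqref{eq:lower}.

\medskip\noindent\emph{Step 3: restoring positivity.}
Put $b_g=[z_g]_{y_g}$. From the definitions, $b_g\leq\rho$ for every $g\in\Gamma$.
A term $\Delta^{h^*xg}(z_g,z_h)$ can be nonzero only if $h^*xg=p^syp^t$ with
$y\in\cG$ self-adjoint.

If $g=h$, this happens exactly when $g\in\Gamma'$, and we then write
$\kappa(g)=\kappa_y$. By Lemma~\ref{lem:omega} and \eqref{eq:shift}, the term is
$\approx\kappa(g)b_g^2$. If $g\neq h$, then by \eqref{eq:midpoint} the word $y$ is
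the midpoint of the distinct words $p^{-t}y_gp^{-t}$ and $p^{-s}y_hp^{-s}$. The
same two results show that the term has modulus $\lesssim\kappa_yb_gb_h$.

None of the implied constants so far depends on the $\kappa_y$. Choose $c>0$,
depending only on $p$ and $F$, so that the last two estimates and
\eqref{eq:lower} hold with the factor $\tau=e^{c\eta k}$. Apply
Lemma~\ref{lem:group}(c) to all the midpoint triples just described, for all
positive $x\in F$. Put $\kappa_y=\tau^{10^r}$ if $\psi(y)$ is the $r$th smallest
of the distinct values of $\psi$ on the self-adjoint elements of $\cG$.

Consider an off-diagonal term. By symmetry we may assume $\psi(y_h)>\psi(y)$. Then
$h\in\Gamma'$, because $\psi$ is minimal on $L$, and
$\kappa(h)\geq\tau^6\kappa_y^2$. The modulus of the term is at most
\[
\tau\kappa_y\rho\,b_h\leq\tau^{-2}\rho^2+\tau^4\kappa_y^2b_h^2
\leq\tau^{-2}\bigl(\rho^2+\kappa(h)b_h^2\bigr).
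\]
It follows that
\[
|\bz|_x^2\geq\bigl(\tau^{-1}-|\Gamma|^2\tau^{-2}\bigr)
\Bigl(\rho^2+\sum_{g\in\Gamma'}\kappa(g)b_g^2\Bigr)-\tau\beta^2
\geq\tfrac12\tau^{-1}\rho^2
\]
for large $k$, since $\kappa(g)\geq\tau^{10}$. The number of values of $r$ depends
only on $p$ and $F$, so $\kappa_y\lesssim1$. With Step 1, this gives
$|\bz|_x^2\lesssim\rho^2$ and proves \eqref{eq:equivalence}.

\medskip\noindent\emph{Step 4: choice of $\eta$ and $N$.}
Write $\rho=\rho(x)$ to show the dependence on $x$. If $\bz\neq0$, then
$\rho(x)>0$, since $\rho_0=\cN(\bz)$. For positive $x,x'\in F$, \eqref{eq:good} and
\eqref{eq:E} give
\[
\rho(x)^2\leq e^{k(d(x,x')+\eps')}\rho(x')^2.
\]
By \eqref{eq:equivalence}, the model $(\widetilde U,H)$ is $(F,O(\eta))$-good. Fix
$\eta$ so small that it is $(F,\eps)$-good.

For (ii), write $g=g_1p^t$ with $g_1\in\Gamma$. Then
\[
\bz=g\iota\xi-\iota g\xi=g_1\otimes\iota p^t\xi-I\otimes\iota g\xi
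\]
lies in $Z_1^\Gamma$ and has $\zeta(\bz)=0$. Taking $x=I$, we get $\rho_n=0$ for
all $n\geq1$. Hence
\[
|\bz|^2\lesssim w_0\,\cN(\bz)^2\leq e^{-\eta Nk}e^{c'k}|\xi|^2
\]
for large $k$, where $c'$ depends only on $p$ and $F$. A sufficiently large $N$
gives (ii). The choices of $\eta$ and $N$, and so those of $F'$ and $\eps'$, do
not depend on the model. \qed

\section{Counterexamples beyond the derivable exponent}\label{sec:main}

We now remove the fractional powers one at a time, beginning with the outermost.
For operators $\hat A_1,\dots,\hat A_m>0$ and a word $w$, write
$\hat w=w(\hat A_1,\dots,\hat A_m)$, and put $\hat A_0=I$.

\begin{proposition}\label{prop:realize}
Let $S\subset G$ be finite, $0<\eps\leq1$, and $C>0$. There are $F'$ and $\eps'>0$
with the following property. For every $(F',\eps')$-good model $(U,V)$ and all
large $k$, there are a Hilbert space $\mathcal E$ of bounded dimension, operators
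$\hat A_i>0$ on $\mathcal E$, and a linear map $J:U\to\mathcal E$, isometric on
$V$, such that
\begin{gather}
\hat A_i\leq e^{k(d(A_i,A_j)+\eps)}\hat A_j\qquad(0\leq i,j\leq m),\label{eq:order}\\
\|\hat wJ\xi-Jw\xi\|\leq e^{-Ck}|\xi|\qquad(w\in S,\ \xi\in V).\label{eq:realize}
\end{gather}
\end{proposition}

\begin{proof}
If $S=\{I,A_1,\dots,A_m\}$, take $F'=S$, $\eps'=\eps$, and $\mathcal E=SV$. Define
$\hat A_i$ by $\ip{\hat A_i\xi}{\zeta}=\ip{A_i\xi}{\zeta}$ for
$\xi,\zeta\in\mathcal E$, and let $J$ be any linear projection onto $\mathcal E$.
Then \eqref{eq:order} is \eqref{eq:good}, and \eqref{eq:realize} holds with no
error.

Suppose that the proposition holds for $S$ and all $C$. It suffices to prove it
for $S\cup\{w\}$, where $w$ is a product, an inverse, or a permitted power of
elements of $S$. By \eqref{eq:order}, $e^{-2k}I\leq\hat A_i\leq e^{2k}I$. Hence
every word $g$ satisfies $\|\hat g\|\leq e^{c_gk}$, with $c_g$ depending only on
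$g$. Below, $c$ denotes a constant depending only on $S$ and $w$, and we take
$C'=C+c$.

Let $w=gh$ with $g,h\in S$. Apply the induction hypothesis to $(U,V+hV)$ with
constant $C'$, enlarging $F'$ accordingly. Since
\[
\hat wJ\xi-Jw\xi=\hat g(\hat hJ\xi-Jh\xi)+(\hat gJh\xi-Jgh\xi),
\]
the error is at most $e^{(c-C')k}|\xi|$. For $w=g^{-1}$, use $(U,V+wV)$ and
$\hat wJ\xi-Jw\xi=-\hat w(\hat gJw\xi-Jgw\xi)$.

Let $w=p^t$, with $p\in S$ positive of odd degree and $t\in R$. Let $(F_1,\eps_1)$,
with $\eps_1\leq1$, be given by the induction hypothesis for $C'$. Apply
Proposition~\ref{prop:step} with $F=F_1S\cup\{w\}$, $\eps_1$, and $C'$. This
determines $(F',\eps')$ and produces $(\widetilde U,H)$ and $\iota$. The model
$(\widetilde U,SH)$ is $(F_1,\eps_1)$-good, so we obtain $\mathcal E$, $\hat A_i$,
and a map $J_1$ that is isometric on $SH$. Extend $\iota$ to a linear map
$U\to H$, and put $J=J_1\iota$.

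For words in $S$, \eqref{eq:realize} follows from Proposition~\ref{prop:step}(ii).
For a basis vector $u$ as in Proposition~\ref{prop:step}(i), we have
$\|(\hat p-\lambda_u)J_1u\|\leq e^{-C'k}$. By \eqref{eq:good} and \eqref{eq:order},
both $\lambda_u$ and the spectrum of $\hat p$ lie in an interval
$[e^{-c_0k},e^{c_0k}]$, with $c_0$ depending only on $p$. The spectral theorem and
the mean value theorem give
\[
\|\hat p^tJ_1u-J_1p^tu\|=\|(\hat p^t-\lambda_u^t)J_1u\|\leq e^{(c-1-C')k}
\]
for a suitable $c$. Since $\dim H$ is bounded, this and
Proposition~\ref{prop:step}(ii) prove \eqref{eq:realize} for $w$.
\end{proof}

We can now determine the optimal exponent.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be positive regular words.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $K$-admissible tuple satisfies $X\leq K^{d(X,Y)}Y$.
\item For every $c<d(X,Y)$ there is an integer $n$ such that, for all sufficiently
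large $K$, some $K$-admissible tuple in $\Pn^m$ satisfies $\lambda_1(Y^{-1}X)>K^c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) holds because the three rules are valid for matrices.

For (b), fix $0<\eps\leq1$. Take $(F',\eps')$ from Proposition~\ref{prop:realize}
for $S=\{I,X,Y\}$ and $C=d(I,Y)+1$. Let $(U,\mathbb Cv)$ be the
$(F'S,\eps')$-good model of Lemma~\ref{lem:initial}, and apply the proposition to
$(U,Sv)$. For $x\in\{X,Y\}$,
\[
\bigl|\ip{\hat xJv}{Jv}-|v|_x^2\bigr|\leq e^{-Ck}|v|^2=e^{-k+O(\sqrt k)}.
\]
Since $d\geq0$, this error is negligible compared with $|v|_x^2$. Therefore
\[
\lambda_1(\hat Y^{-1}\hat X)\geq\frac{\ip{\hat XJv}{Jv}}{\ip{\hat YJv}{Jv}}
=e^{kd(X,Y)+O(\sqrt k)}.
\]

As $\cH$ has no cycle, there are integers $r_i$ with $r_0=0$, $|r_i|\leq m$, and
$r_i<r_j$ whenever $A_i\leq A_j$ belongs to $\cH$. By \eqref{eq:order}, the tuple
$(e^{\eps kr_i}\hat A_i)_i$ is $K$-admissible for $K=e^{k(1+(m+1)\eps)}$. Words are
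homogeneous in each variable, so the rescaling changes $\lambda_1(Y^{-1}X)$ by a
factor $e^{O(\eps k)}$. The implied constant depends only on $X$, $Y$, and $m$.
For small $\eps$ and large $k$, the rescaled tuple thus has
$\lambda_1(Y^{-1}X)>K^c$. Its dimension is bounded in $k$, and adding identity
blocks makes it constant.
\end{proof}

The case $d(X,Y)=0$ is the completeness statement.

\begin{corollary}\label{cor:complete}
For positive regular words $X,Y$, the following are equivalent:
\begin{enumerate}
\item $\cH$ implies $X\leq Y$ in every dimension;
\item for every $n$ there is $C_n<\infty$ such that $\cH$ implies $X\leq C_nY$ on
$\Pn^m$;
\item $X\leq K^cY$ has a derivation for arbitrarily small $c\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $(3)\Rightarrow(1)\Rightarrow(2)$. If $d(X,Y)>0$, then
Theorem~\ref{thm:main}(b) with $c=d(X,Y)/2$ contradicts (2).
\end{proof}

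The usual tensor power argument gives $(2)\Rightarrow(1)$ when $C_n=n^{o(1)}$.
Here $C_n$ may grow arbitrarily fast.

\begin{corollary}\label{cor:compute}
There is an algorithm which, given $\cH$ and positive regular words $X,Y$,
computes the optimal exponent in \eqref{eq:intro} to any prescribed accuracy.
\end{corollary}

\begin{proof}
Jaikin-Zapirain \cite{Jaikin} proved that the free $\mathbb Q$-group, that is, the
free group with unique roots of all orders, embeds in
$\mathbb Q\langle\!\langle z_1,\dots,z_m\rangle\!\rangle$ by $A_i\mapsto1+z_i$.
Hence every identity between words follows from the group axioms and uniqueness of
roots. Identities, and therefore derivations, can thus be enumerated. This gives
upper bounds converging to $d(X,Y)$.

For rational $K>1$, the $K$-admissible tuples of a given size form a convex set
with nonempty interior. Enumerate its interior points with entries in
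$\mathbb Q(i)$, and approximate $\log\lambda_1(Y^{-1}X)/\log K$ from below. By
Theorem~\ref{thm:main}, these lower bounds have supremum $d(X,Y)$. Run both
enumerations until the bounds are close enough.
\end{proof}

\section{Returning to log-majorizations and real exponents}\label{sec:return}

Vuong \cite{Vuong} found that \eqref{eq:reverse} and its trace consequence have
the same range. In the variables $A^{r+s}$ and $B^s$, that relation has the form
considered in the next corollary, which shows that the agreement is a general
phenomenon.

\begin{corollary}\label{cor:trace}
Let $X,Y$ be positive regular words in $A,B$, and suppose that $XY$ is homogeneous
of degree $c>0$ in each variable. The following assertions, each for all $n$ and
all $A,B\in\Pn$, are equivalent:
\begin{enumerate}
\item $XY\prec_{\log}(A^{1/2}BA^{1/2})^c$;
\item $\Tr XY\leq\Tr(A^{1/2}BA^{1/2})^c$;
\item $\Tr XY\leq C_n\Tr(A^{1/2}BA^{1/2})^c$, for some constants $C_n$.
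\end{enumerate}
They hold if and only if $d\bigl(X(A^{-1},B),Y(A^{-1},B)^{-1}\bigr)=0$ for
$\cH=\{B\leq A\}$.
\end{corollary}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. If (3) holds, then $B\leq A^{-1}$
implies $X\leq nC_nY^{-1}$. The substitution $A\mapsto A^{-1}$ preserves regular
words, so Corollary~\ref{cor:complete} shows that the derivable exponent vanishes.

If it vanishes, then $B\leq A^{-1}$ implies $\lambda_1(XY)\leq1$. By homogeneity,
$\lambda_1(XY)\leq\lambda_1(AB)^c$ for all $A,B>0$. Words commute with
antisymmetric tensor powers, and $\det XY=(\det AB)^c$. The standard argument of
\cite{AndoHiai} now gives (1).
\end{proof}

Finally, let $X_t$ and $Y_t$ be expressions built from the variables by the
operations $XYX$ and $X^{t_i}$, where $t=(t_1,\dots,t_r)\in\mathbb R^r$. Their
degrees $e(t)$ and $f(t)$ are polynomials in $t$. On the open set where
$f(t)\neq0$, consider the family of implications
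\begin{equation}\label{eq:family}
\cH\quad\Longrightarrow\quad X_t\leq Y_t^{e(t)/f(t)}.
\end{equation}
This includes \eqref{eq:furuta}, with exponents of either sign, and its nested
versions of any depth. Let $\mathcal V$ be the set of $t$ for which
\eqref{eq:family} holds in all dimensions. Let $\mathcal B$ be the set for which it
holds in each dimension up to a constant. Let $\mathcal D$ be the set of $t$ with
odd coordinates for which its derivable exponent is zero.

\begin{corollary}\label{cor:phase}
With closures and interiors taken in $\{f\neq0\}$,
\[
\operatorname{int}\mathcal B\subset\overline{\mathcal D}\subset\mathcal V\subset\mathcal B.
\]
Thus $\overline{\mathcal D}$, $\mathcal V$, and $\mathcal B$ have the same
interior, and $\mathcal V\setminus\overline{\mathcal D}$ is a nowhere dense subset
of the boundary of $\mathcal V$.
\end{corollary}

\begin{proof}
The set $\mathcal V$ is closed and contains $\mathcal D$. If $t$ has odd
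coordinates, then $X_t$ and $Y_t$ are regular of odd degree, so both sides of
\eqref{eq:family} are regular. Such points are dense, and those in $\mathcal B$
belong to $\mathcal D$ by Corollary~\ref{cor:complete}.
\end{proof}

\section{Conclusion}

For regular words, the L\"owner--Heinz inequality accounts for every order
inequality implied by $\cH$ in all dimensions, and it gives the exact growth
exponent of the best constant when the inequality fails. In each family
\eqref{eq:family}, no other method can prove the inequality on an open set of
exponents that the L\"owner--Heinz inequality and continuity do not reach.

Theorem~\ref{thm:main} does not give $d(X,Y)$ in closed form, and its proof gives
no practical bound for the dimension of the counterexamples. We also leave open
whether it holds for all rational or real exponents. With square roots there are
nontrivial unitary words, such as $g(g^*g)^{-1/2}$. Lemma~\ref{lem:group}(b) then
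fails, and Step 2 in the proof of Proposition~\ref{prop:step} would need a new
argument.

\end{document}
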